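\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Large Sections of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Walkup found in 1968 that a hyperplane section of a simplex can have larger volume than every facet. We determine the best possible ratio in all dimensions. For $n$-simplices it equals $m\binom{2m-2}{m-1}4^{1-m}$, where $m=\lfloor (n+1)/2\rfloor$, and so it grows like $\sqrt{n/(2\pi)}$. For sections of dimension at least four and arbitrary codimension, we determine the logarithm of the corresponding ratio up to an absolute constant factor.
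\end{abstract}

\section{Introduction}

We compare the sections of an arbitrary simplex with its faces. No chord of a triangle is longer than the longest side, and no plane section of a tetrahedron has larger area than the largest facet \cite{Eggleston}. Walkup \cite{Walkup} discovered that the corresponding statement is false for $5$-simplices, and Philip \cite{Philip} showed that it holds for all $n$-simplices exactly when $n\le 4$. Dirksen \cite{Dirksen} carried out Walkup's construction in every odd dimension $n\ge5$. The regular simplex behaves differently, since its largest sections of each dimension are faces. This follows from results of Ball, as Webb \cite{Webb} observed; see also the survey \cite{NT}.

Recently, Marichal \cite[Corollary 4.7]{Marichal} found the sharp bound for the ratio between a \emph{medial} section and the largest facet. A section is medial if its hyperplane has the same distance from all vertices. In \cite[Section 5]{Marichal} he asks for which simplices the largest section is a facet, and which sections are largest otherwise. Here we treat the extremal form of the problem: by what factor can a section exceed the largest facet, and which sections come close to that factor? The works just cited give lower bounds, and Cauchy's projection formula gives the upper bound $(n+1)/2$. To our knowledge, the exact factor was not known for any $n\ge5$. A related problem for the cube, posed by B\'ar\'any and Frenkel, was solved by Aliev \cite{Aliev}.

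The answer is Theorem~\ref{thm:main}. For $n$-simplices the factor is
\begin{equation}\label{eq:gamma}
\gamma_m=\frac{m}{4^{m-1}}\binom{2m-2}{m-1},\qquad m=\left\lfloor\frac{n+1}{2}\right\rfloor .
\end{equation}
It is approached by medial sections when $n$ is odd, and by pyramids over medial sections of a facet when $n$ is even. The argument has two steps. We show that an extremal hyperplane splits the vertices evenly, and that on each side at most one vertex has an exceptional distance from it. We then use the critical point equations to write the extremal value as an explicit rational function of two parameters, whose maximum can be read off.

Section~\ref{sec:densities} translates the problem into an inequality for sums of exponential random variables. This inequality is proved in Section~\ref{sec:medial} for an even number of vertices, and Section~\ref{sec:constant} completes the proof of the main theorem. Section~\ref{sec:codim} treats higher codimension, where Theorem~\ref{thm:codim} gives two-sided bounds. Section~\ref{sec:small} concerns sections of dimension at most three, and contains the one case in which we cannot decide whether the factor exceeds $1$.

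\section{Hyperplane Sections and Sums of Exponential Variables}\label{sec:densities}

Throughout, $S\subset\R^n$ is a simplex with $N=n+1$ vertices $v_1,\dots,v_N$ and barycentric coordinates $\lambda_1,\dots,\lambda_N$. We write $\vol_k$ for $k$-dimensional volume, $|\cdot|$ for the Euclidean norm, and $\one=(1,\dots,1)$.

\begin{definition}
For $1\le k<n$, the \emph{section constant} $\rho(k,n)$ is the supremum of
\[
\frac{\vol_k(S\cap E)}{\max\{\vol_k(F)\mid F\text{ is a $k$-face of }S\}}
\]
over all simplices $S\subset\R^n$ and all $k$-dimensional affine subspaces $E$.
\end{definition}

Taking $E$ to be the span of a face shows that $\rho(k,n)\ge1$.

\begin{example}\label{ex:walkup}
The following simplex exhibits Walkup's phenomenon, and we will return to it. Let $T\subset\R^2$ be a triangle of area $1$ with vertices $t_1,t_2,t_3$ and centroid $0$. Let $S\subset\R^2\times\R^2\times\R$ have the six vertices $(t_i,0,\varepsilon)$ and $(0,t_i,-\varepsilon)$. The section at height zero is $\frac12T\times\frac12T$, which has volume $\frac1{16}$. As $\varepsilon\to0$, the volume of each facet tends to $\frac{2!\,2!}{4!}\cdot\frac13=\frac1{18}$. Hence $\rho(4,5)\ge\frac98$.
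\end{example}

Every hyperplane has the form
\[
H_a=\Big\{x\in\R^n \;\Big|\; \sum_{j=1}^N a_j\lambda_j(x)=0\Big\}
\]
for a nonconstant vector $a\in\R^N$, which is unique up to scaling. The signs of the entries record how $H_a$ separates the vertices. We call $a$ \emph{mixed} if it has a positive and a negative entry. This means that $H_a$ meets the interior of $S$.

\begin{definition}
Let $a\in\R^N$ be nonconstant.
\begin{itemize}
\item We denote by $p_a$ the density of $\sum_j a_j\xi_j$, where $\xi_1,\dots,\xi_N$ are independent and have density $e^{-t}$ on $(0,\infty)$.
\item We denote by $M_a$ the density of $\sum_j a_j\lambda_j(X)$, where $X$ is uniformly distributed in $S$.
\item The \emph{deviation} of $a$ is $D(a)=\min_{c\in\R}\sum_j|a_j-c|$.
\end{itemize}
\end{definition}

Both densities are log-concave, and we take them to be continuous in the interior of their supports. The function $M_a$ does not depend on $S$; it is the B-spline with knots $a_1,\dots,a_N$ \cite{CS}. The minimum defining $D(a)$ is attained at a median of the entries. Thus $D(a)$ is the sum of the $\lfloor N/2\rfloor$ largest entries minus the sum of the $\lfloor N/2\rfloor$ smallest ones.

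Let $\nu_j$ be the \emph{area vector} of the facet opposite to $v_j$, that is, the outer normal whose length is the volume of that facet. Then $\nabla\lambda_j=-\nu_j/(n\vol_n(S))$. In particular $\sum_j\nu_j=0$, and up to scaling this is the only linear relation among the $\nu_j$. The formula in the next lemma is standard; compare \cite{Webb,Dirksen,Marichal}.

\begin{lemma}\label{lem:section}
If $a$ is mixed, then $M_a(0)=n\,p_a(0)$ and
\begin{equation}\label{eq:section}
\vol_{n-1}(S\cap H_a)=p_a(0)\,\Big|\sum_j a_j\nu_j\Big|\le p_a(0)\,D(a)\,\max_j|\nu_j| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma=\sum_j\xi_j$. The vector $(\xi_j/\Gamma)_j$ is independent of $\Gamma$ and is distributed as $(\lambda_j(X))_j$. Therefore $p_a(y)=\E[\Gamma^{-1}M_a(y/\Gamma)]$. Since $M_a$ is bounded and continuous at $0$, and $\E\,\Gamma^{-1}=1/n$, we get $M_a(0)=n\,p_a(0)$. By Fubini's theorem,
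\[
M_a(0)=\frac{\vol_{n-1}(S\cap H_a)}{\vol_n(S)\,\big|\sum_j a_j\nabla\lambda_j\big|}
=\frac{n\vol_{n-1}(S\cap H_a)}{\big|\sum_j a_j\nu_j\big|},
\]
which gives the equality in \eqref{eq:section}. The inequality holds because $\sum_j a_j\nu_j=\sum_j(a_j-c)\nu_j$ for every $c\in\R$.
\end{proof}

We are thus led to maximize the scale-invariant quantity $p_a(0)D(a)$ over all mixed vectors.

\begin{example}\label{ex:two-values}
Let $N=2m$, and let $a$ have $m$ entries equal to $\alpha>0$ and $m$ entries equal to $-\beta<0$. Then $\sum_j a_j\xi_j$ is a difference of two gamma variables, so
\[
p_a(0)=\int_0^\infty\frac{y^{2m-2}e^{-y/\alpha-y/\beta}}{(m-1)!^2\,(\alpha\beta)^m}\,dy
=\binom{2m-2}{m-1}\frac{(\alpha\beta)^{m-1}}{(\alpha+\beta)^{2m-1}} .
\]
As $D(a)=m(\alpha+\beta)$, we obtain
\begin{equation}\label{eq:two-values}
p_a(0)D(a)=\gamma_m(1-\theta^2)^{m-1},\qquad \theta=\frac{\beta-\alpha}{\alpha+\beta}.
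\end{equation}
Example~\ref{ex:walkup} corresponds to $m=3$ and $\theta=0$.
\end{example}

We have $\gamma_1=1$ and $\gamma_{m+1}/\gamma_m=1+\frac{m-1}{2m^2}$. Hence $1=\gamma_1=\gamma_2<\gamma_3<\gamma_4<\cdots$.

\section{The Extremal Hyperplane is Medial}\label{sec:medial}

In this section $N=2m$ is even. We call a mixed vector $a\in\R^N$ a \emph{maximizer} if it maximizes $p_a(0)D(a)$ among all mixed vectors and the maximal value is greater than $1$.

\begin{lemma}\label{lem:existence}
If $p_a(0)D(a)>1$ for some mixed $a$, then a maximizer exists. Every maximizer has at least three nonzero entries, and so $m\ge2$.
\end{lemma}

\begin{proof}
Fix a simplex $S$. The hyperplanes that meet $S$ form a compact set. On this set, the function
\[
H_a\longmapsto \vol_{n-1}(S\cap H_a)\cdot\frac{D(a)}{\big|\sum_j a_j\nu_j\big|}
\]
attains its maximum, since the first factor is upper semicontinuous and the second is positive and continuous. If $H_a$ misses the interior of $S$, then either the value is $0$, or $a$ is a multiple of a standard basis vector and the value is $1$. On all other hyperplanes the value is $p_a(0)D(a)$ by Lemma~\ref{lem:section}. This proves the first claim.

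If the only nonzero entries of $a$ are $\alpha>0$ and $-\beta<0$, then $p_a(0)=1/(\alpha+\beta)$ and $D(a)\le\alpha+\beta$. Such a vector is not a maximizer.
\end{proof}

Let $a$ have at least three nonzero entries, and put $\varphi_a(z)=\prod_j(1+a_jz)^{-1}$. The characteristic function of $\sum_j a_j\xi_j$ is $\varphi_a(-\ii t)$, which is $O(|t|^{-3})$ locally uniformly in $a$. Hence $p_a$ is continuously differentiable, and $p_a'$ is bounded and vanishes at infinity. For a rational function $g$ that has no poles on the imaginary axis and grows at most linearly, we write
\[
\langle g\rangle=\frac1{2\pi}\int_\R g(-\ii t)\,\varphi_a(-\ii t)\,dt .
\]
Fourier inversion gives $\langle1\rangle=p_a(0)$. It also gives the second equality in
\begin{equation}\label{eq:psi}
\psi(x):=\Big\langle\frac{z}{1+xz}\Big\rangle=\int_0^\infty p_a'(-xt)\,e^{-t}\,dt,\qquad x\in\R .
\end{equation}
Indeed, both sides are the derivative at $0$ of the density of $\sum_j a_j\xi_j+x\xi_0$, where $\xi_0$ is one more independent exponential variable.

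\begin{lemma}\label{lem:identities}
If $a$ has at least three nonzero entries, then $p_a(0)$ is continuously differentiable in $a$, with $\partial p_a(0)/\partial a_j=-\psi(a_j)$. Moreover,
\begin{align}
\sum_j\psi(a_j)&=(N-2)\,p_a'(0),\label{eq:id1}\\
\sum_j a_j\big(p_a(0)-a_j\psi(a_j)\big)&=0.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows by differentiating under the integral sign. Next, we have
\[
(z^2\varphi_a)'=\Big((2-N)z+\sum_j\frac{z}{1+a_jz}\Big)\varphi_a,
\qquad
\varphi_a'=-\sum_j a_j\Big(1-\frac{a_jz}{1+a_jz}\Big)\varphi_a .
\]
Both $z^2\varphi_a$ and $\varphi_a$ vanish at infinity. Integrating the two formulas along the imaginary axis yields \eqref{eq:id1} and \eqref{eq:id2}.
\end{proof}

We can now determine the signs of the entries of a maximizer.

\begin{lemma}\label{lem:critical}
Let $a$ be a maximizer, scaled so that $D(a)=1$. Then $a$ has $m$ positive and $m$ negative entries, $p_a'(0)=0$, and
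\begin{equation}\label{eq:critical}
\psi(a_j)=\operatorname{sgn}(a_j)\,p_a(0)\qquad\text{for all }j .
\end{equation}
\end{lemma}

\begin{proof}
Choose $b\in\{-1,1\}^N$ with $b_j=1$ at $m$ largest entries of $a$, and $b_j=-1$ at the other $m$ entries. Since $\sum_j b_j=0$, we have $\sum_j b_ja_j'\le D(a')$ for every $a'$, with equality at $a'=a$. So $a$ is a local maximum of $a'\mapsto p_{a'}(0)\sum_j b_ja_j'$. By Lemma~\ref{lem:identities},
\[
\psi(a_j)=b_j\,p_a(0)\qquad\text{for all }j.
\]
Summing over $j$ and using \eqref{eq:id1} with $N\ge4$, we find $p_a'(0)=0$.

Because $p_a$ is log-concave and $p_a(0)>0$, it follows that $p_a'\ge0$ on $(-\infty,0]$ and $p_a'\le0$ on $[0,\infty)$. By \eqref{eq:psi}, we then have $\psi(x)\ge0$ for $x\ge0$ and $\psi(x)\le0$ for $x\le0$. Therefore each $a_j$ is nonzero and has sign $b_j$.
\end{proof}

The next step limits the number of distinct entries. Reductions of this kind, in which the derivative with respect to a weight is expressed by adjoining an exponential variable, were used for tail probabilities in \cite{BDHP,SB}. We also need the variation-diminishing property of exponential kernels (see \cite{Karlin}), and include the short proof of the case that we use.

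\begin{lemma}\label{lem:shape}
Up to the order of its entries, every maximizer has the form
\[
a=\big(\alpha+x,\ \underbrace{\alpha,\dots,\alpha}_{m-1},\ \underbrace{-\beta,\dots,-\beta}_{m-1},\ -\beta-y\big)
\]
with $\alpha,\beta>0$ and $x,y\ge0$.
\end{lemma}

\begin{proof}
We scale $a$ so that $D(a)=1$, and write $p=p_a(0)$. Since $-a$ is also a maximizer, it suffices to treat the positive entries. By \eqref{eq:critical}, all of them solve the equation $\psi=p$.

Call a finite signed measure $\mu$ on $\R$ \emph{admissible} if there is an interval $I$ such that $\mu\le0$ on $I$ and $\mu\ge0$ outside $I$. The interval may be empty, a point, or unbounded. For $c>0$, the convolution of $\mu$ with the density of $c\xi_0$ is the function
\[
u\longmapsto c^{-1}e^{-u/c}\int_{(-\infty,u)}e^{w/c}\,d\mu(w).
\]
If $\mu$ is admissible, the integral starts from $0$ and is first nondecreasing, then nonincreasing, and then nondecreasing. The set where it is negative is therefore an interval, so the convolution is admissible. By reflection, the same holds for $c<0$.

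Take one positive entry $a_i$ and one negative entry $a_j$. The second distributional derivative of the density of $a_i\xi_i+a_j\xi_j$ is a positive function minus a point mass at $0$, and hence it is admissible. Convolving with the remaining $N-2$ densities shows that $p_a''$ is admissible. Thus $p_a'$ is first nondecreasing, then nonincreasing, and then nondecreasing. As $p_a'$ vanishes at infinity, the set $\{p_a'>p\}$ is a bounded interval.

Put $g(u)=p_a'(-u)-p$. We have shown that there are numbers $u_1\le u_2$ with
\[
(u-u_1)(u-u_2)\,g(u)\le0\qquad\text{for all }u .
\]
This product does not vanish identically on $(0,\infty)$, since $g(u)\to-p$ as $u\to\infty$. By \eqref{eq:psi}, the Laplace transform of $g$ is
\[
L(s)=\int_0^\infty g(u)e^{-su}\,du=\frac{\psi(1/s)-p}{s},\qquad s>0 .
\]
It satisfies
\[
\Big(\frac{d}{ds}+u_1\Big)\Big(\frac{d}{ds}+u_2\Big)L(s)=\int_0^\infty(u-u_1)(u-u_2)\,g(u)\,e^{-su}\,du<0 .
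\]
Since $(\frac{d}{ds}+u_i)f=e^{-u_is}(e^{u_is}f)'$, two applications of Rolle's theorem show that $L$ has at most two zeros, counted with multiplicity. The same is then true of $\psi-p$ on $(0,\infty)$.

So the positive entries of $a$ take at most two values. Suppose that they take two values $\alpha<A$. Both are simple zeros of $\psi-p$, and $\psi$ tends to $0$ at infinity by \eqref{eq:psi}. Hence $\psi'(A)<0$. We claim that $A$ occurs only once. Otherwise, replace two entries equal to $A$ by $A+\varepsilon$ and $A-\varepsilon$. For small $\varepsilon$, the new vector $a'$ satisfies $D(a')=1$. The function $h=z/(1+Az)$ is bounded on the imaginary axis, and $\varphi_{a'}=\varphi_a/(1-\varepsilon^2h^2)$. Consequently
\[
p_{a'}(0)=p+\varepsilon^2\langle h^2\rangle+O(\varepsilon^4)=p-\varepsilon^2\psi'(A)+O(\varepsilon^4).
\]
This exceeds $p$ for small $\varepsilon\ne0$, which contradicts the choice of $a$.
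\end{proof}

It remains to deal with the two exceptional entries. We do not need to solve the equations \eqref{eq:critical}, because they already determine the effect of replacing these entries by $\alpha$ and $-\beta$.

\begin{theorem}\label{thm:even}
Every mixed vector $a\in\R^{2m}$ satisfies $p_a(0)D(a)\le\gamma_m$. For $m\ge3$, equality holds if and only if $a$ is a multiple of a vector with $m$ entries equal to $1$ and $m$ entries equal to $-1$.
\end{theorem}

\begin{proof}
Since $\gamma_m\ge1$, Lemma~\ref{lem:existence} allows us to assume that $a$ is a maximizer. In particular $m\ge2$. We scale $a$ so that $D(a)=1$, write it as in Lemma~\ref{lem:shape}, and put
\[
p=p_a(0),\qquad s=m(\alpha+\beta)=1-x-y,\qquad \theta=\frac{\beta-\alpha}{\alpha+\beta}.
\]
Then $|\theta|<1$, $\alpha=s(1-\theta)/(2m)$ and $\beta=s(1+\theta)/(2m)$.

We first express $\theta$ through $x$ and $y$. Inserting \eqref{eq:critical} into \eqref{eq:id2} gives $\sum_j a_j=\sum_j a_j|a_j|$. The two sides are
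\begin{align*}
\sum_j a_j&=x-y-s\theta,\\
\sum_j a_j|a_j|&=m(\alpha^2-\beta^2)+2\alpha x-2\beta y+x^2-y^2
=\frac sm(x-y-\theta)+(1-s)(x-y).
\end{align*}
Their difference is $s(1-\frac1m)(x-y-\theta)$. Therefore
\begin{equation}\label{eq:theta}
\theta=x-y .
\end{equation}

Now let $a^*$ have $m$ entries equal to $\alpha$ and $m$ entries equal to $-\beta$. Put
\[
f=\frac{z}{1+\alpha z},\qquad g=\frac{z}{1-\beta z},\qquad\text{so that}\qquad fg=\frac{g-f}{\alpha+\beta}.
\]
Then $\varphi_{a^*}=(1+xf)(1-yg)\,\varphi_a$. As $m\ge2$, both $\alpha$ and $-\beta$ are entries of $a$. So \eqref{eq:critical} gives $\langle f\rangle=p$ and $\langle g\rangle=-p$, and we obtain
\[
p_{a^*}(0)=\big\langle1+xf-yg-xy\,fg\big\rangle=p\Big(1+x+y+\frac{2xy}{\alpha+\beta}\Big).
\]
We multiply this by $D(a^*)=s$. Using \eqref{eq:two-values} on the left and \eqref{eq:theta} on the right, we arrive at
\[
\gamma_m(1-\theta^2)^{m-1}=p\,\big(1-(x+y)^2+2m\,xy\big)=p\,\big(1-\theta^2+(2m-4)\,xy\big).
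\]
Since $x,y\ge0$ and $m\ge2$, it follows that
\begin{equation}\label{eq:value}
p=\frac{\gamma_m(1-\theta^2)^{m-1}}{1-\theta^2+(2m-4)\,xy}\le\gamma_m(1-\theta^2)^{m-2}\le\gamma_m .
\end{equation}
This proves the inequality.

Let $m\ge3$. Then $\gamma_m>1$, so every vector that gives equality is a maximizer, and \eqref{eq:value} applies to it. We get $\theta=0$ and $xy=0$. By \eqref{eq:theta}, this means $\alpha=\beta$ and $x=y=0$. Conversely, these vectors give equality by \eqref{eq:two-values}.
\end{proof}

\begin{example}
The equality statement does not extend to $m=2$. For $a=(a_1,a_2,-b_1,-b_2)$ with $a_i,b_j>0$, direct integration gives
\[
p_a(0)D(a)=1-\frac{(a_1a_2-b_1b_2)^2}{\prod_{i,j}(a_i+b_j)} .
\]
So the value $\gamma_2=1$ is attained on the whole hypersurface $a_1a_2=b_1b_2$. This agrees with the fact that the fraction in \eqref{eq:value} is constant for $m=2$.
\end{example}

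\section{The Sharp Constant}\label{sec:constant}

An odd number of vertices is reduced to an even number by deleting a median entry.

\begin{lemma}\label{lem:odd}
Let $m\ge1$. Every mixed vector $a\in\R^{2m+1}$ satisfies $p_a(0)D(a)\le\gamma_m$. For $m\ge3$, equality holds if and only if $a$ is a multiple of a vector with $m$ entries equal to $1$, $m$ entries equal to $-1$, and one entry equal to $0$.
\end{lemma}

\begin{proof}
Here $n=2m$. Let $a_j$ be a median entry, and let $a'\in\R^{2m}$ arise by deleting it. Then $a'$ is mixed and $D(a')=D(a)$. For $u$ in the interior of the support of $M_{a'}$, the vector $a'-u\one$ is mixed. Lemma~\ref{lem:section} and Theorem~\ref{thm:even} give
\begin{equation}\label{eq:spline}
M_{a'}(u)=M_{a'-u\one}(0)=(n-1)\,p_{a'-u\one}(0)\le\frac{(n-1)\gamma_m}{D(a)} .
\end{equation}

The coordinate $\tau=\lambda_j(X)$ has density $n(1-t)^{n-1}$ on $(0,1)$, so $\E\,(1-\tau)^{-1}=n/(n-1)$. The other barycentric coordinates of $X$, divided by $1-\tau$, are independent of $\tau$ and are those of a uniform point in an $(n-1)$-simplex. Hence
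\[
n\,p_a(0)=M_a(0)=\E\Big[\frac1{1-\tau}\,M_{a'}\Big(\frac{-a_j\tau}{1-\tau}\Big)\Big]\le\frac{n\gamma_m}{D(a)} .
\]

Equality forces equality in \eqref{eq:spline} at $u=-a_jt/(1-t)$ for almost every $t\in(0,1)$. For $m\ge3$, Theorem~\ref{thm:even} allows this for at most one value of $u$. So $a_j=0$, and $a'$ is as described in that theorem. The converse holds because a zero entry does not affect $p_a$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $m=\lfloor(n+1)/2\rfloor$. For every simplex $S\subset\R^n$ and every hyperplane $H$,
\[
\vol_{n-1}(S\cap H)\le\frac{m}{4^{m-1}}\binom{2m-2}{m-1}\cdot\max\{\vol_{n-1}(F)\mid F\text{ is a facet of }S\}.
\]
The constant is best possible, that is, $\rho(n-1,n)=\gamma_m$. For $n\ge5$ the inequality is always strict.
\end{theorem}

\begin{proof}
If $H$ misses the interior of $S$, then $S\cap H$ lies in a facet and the ratio is at most $1$. Otherwise $H=H_a$ for a mixed vector $a$. The inequality then follows from \eqref{eq:section} together with Theorem~\ref{thm:even} or Lemma~\ref{lem:odd}.

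Suppose that $n\ge5$ and that equality holds. Then $\gamma_m>1$, so $H=H_a$ with $a$ mixed. By the equality cases above, we may scale $a$ so that it has $2m$ entries $\pm1$ and no other nonzero entry. Equality in \eqref{eq:section} now requires the corresponding $2m$ vectors $a_j\nu_j$ to coincide. This is impossible, because any $n$ of the $\nu_j$ are linearly independent.

To prove sharpness, let $b\in\R^N$ have $m$ entries equal to $1$ and $m$ entries equal to $-1$, and one entry $0$ if $N$ is odd. Extend $b$ to a basis $b,c_2,\dots,c_n$ of $\one^\perp$. For $\varepsilon>0$, let $w_1,\dots,w_N\in\R^n$ be the rows of the matrix with columns $b,\varepsilon c_2,\dots,\varepsilon c_n$. These vectors span $\R^n$, and up to scaling their only linear relation is $\sum_j w_j=0$. Therefore
\[
S_\varepsilon=\{x\in\R^n\mid w_j\cdot x\le1\text{ for all }j\}
\]
is a simplex, and its area vectors are $\nu_j=\kappa w_j$ with a common factor $\kappa>0$. By \eqref{eq:two-values} we have $p_b(0)=\gamma_m/(2m)$. Lemma~\ref{lem:section} then gives
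\[
\frac{\vol_{n-1}(S_\varepsilon\cap H_b)}{\max_j|\nu_j|}=\frac{\gamma_m}{2m}\cdot\frac{\big|\sum_j b_jw_j\big|}{\max_j|w_j|}\longrightarrow\gamma_m\qquad\text{as }\varepsilon\to0. \qedhere
\]
\end{proof}

For $n\le4$ we recover the results of \cite{Eggleston,Philip}. By Stirling's formula, $\rho(n-1,n)\sim\sqrt{n/(2\pi)}$ as $n\to\infty$.

\begin{example}[Continuation of Example~\ref{ex:walkup}]
Theorem~\ref{thm:main} shows that the ratio $\frac98$ cannot be improved in dimension $5$ or in dimension $6$. In dimension $6$ it is approached by hyperplanes that pass through one vertex and cut the opposite facet in a medial section. Medial sections of the $6$-simplex itself never reach the volume of the largest facet. Table~\ref{tab:constants} compares the two constants. Its last row is computed from the formula in \cite[Corollary 4.6]{Marichal}.
\end{example}

\begin{table}[ht]
\centering
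\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|cccccccc|}
\hline
dimension $n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
all hyperplane sections & $1$ & $1$ & $\frac98$ & $\frac98$ & $\frac54$ & $\frac54$ & $\frac{175}{128}$ & $\frac{175}{128}$\\
medial sections & $1$ & $\frac34$ & $\frac98$ & $\frac{15}{16}$ & $\frac54$ & $\frac{35}{32}$ & $\frac{175}{128}$ & $\frac{315}{256}$\\ \hline
\end{tabular}
\caption{The supremum of the ratio between a section and the largest facet of an $n$-simplex.}
\label{tab:constants}
\end{table}

\begin{remark}
Translating the entries of $a$ turns Theorem~\ref{thm:even} and Lemma~\ref{lem:odd} into a sharp estimate for B-splines. For any nonconstant knot vector $a\in\R^N$,
\[
\|M_a\|_\infty\le\frac{(N-1)\,\gamma_{\lfloor N/2\rfloor}}{D(a)} .
\]
\end{remark}

\section{Higher Codimension and Two-Sided Bounds}\label{sec:codim}

For sections of higher codimension it is convenient to work with matrices.

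\begin{definition}
Let $1\le d\le N$. A \emph{$(d,N)$-pair} consists of matrices $\Lambda\in\R^{N\times d}$ and $W\in\R^{d\times N}$ such that $W\Lambda=I_d$ and $\one$ lies in the row space of $W$. We put
\[
V(\Lambda)=\int_{\{y\in\R^d\,\mid\,\Lambda y\ge0\}}e^{-\one\cdot\Lambda y}\,dy,\qquad
T(W)=\max_{|I|=d}|\det W_I| ,
\]
where $W_I$ consists of the columns indexed by $I$. We denote by $R(d,N)$ the supremum of $V(\Lambda)/T(W)$ over all $(d,N)$-pairs.
\end{definition}

For $G\in\mathrm{GL}_d(\R)$, replacing $(\Lambda,W)$ by $(\Lambda G^{-1},GW)$ multiplies both $V$ and $T$ by $|\det G|$. We may therefore assume that the first row of $W$ is $\one$, so that its columns are $(1,w_j)$ with $w_j\in\R^k$ and $k=d-1$. In this case $\one\cdot\Lambda y=y_1$, and integration over $y_1$ gives
\begin{equation}\label{eq:cone}
V(\Lambda)=k!\,\vol_k(P),\qquad P=\{w\in\R^k\mid\Lambda(1,w)\ge0\}.
\end{equation}

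\begin{lemma}\label{lem:matrix}
For $1\le k<n$ we have $\rho(k,n)=R(k+1,n+1)$. Moreover $R(1,1)=1$, and
\[
R(d,N+1)\ge R(d,N),\qquad R(d+d',N+N')\ge R(d,N)\,R(d',N').
\]
\end{lemma}

\begin{proof}
Given $S$ and $E$, identify $E$ isometrically with $\R^k$, and let $w_j$ be the orthogonal projection of $v_j$ to $E$. Let $W$ have the columns $(1,w_j)$, and define $\Lambda$ by $\Lambda(1,w)=(\lambda_j(w))_j$. We have $\sum_j\lambda_j(w)(1,w_j)=(1,w)$, so $W\Lambda=I_d$. The polytope $P$ in \eqref{eq:cone} is $S\cap E$. Since projection does not increase volume, $T(W)/k!$ is at most the largest volume of a $k$-face of $S$. Hence $\rho(k,n)\le R(d,N)$.

Conversely, take a pair in which the first row of $W$ is $\one$. Choose $Z\in\R^{(N-d)\times N}$ whose kernel is the image of $\Lambda$, and let $z_j$ be its columns. The kernels of $W$ and $Z$ meet only in $0$. So for $\varepsilon>0$ the points $(w_j,\varepsilon z_j)$ are the vertices of a simplex in $\R^k\times\R^{n-k}$. A point lies in $\R^k\times\{0\}$ exactly when its vector of barycentric coordinates lies in the image of $\Lambda$. The section of the simplex by this subspace is therefore $P$. As $\varepsilon\to0$, the volumes of the $k$-faces tend to the numbers $|\det W_I|/k!$. Hence $\rho(k,n)\ge R(d,N)$.

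The value $R(1,1)=1$ is immediate. For the first inequality, append a zero row to $\Lambda$ and repeat a column of $W$. For the second, form block diagonal matrices, under which both $V$ and $T$ are multiplicative.
\end{proof}

The upper bound below follows Ball's method \cite{Ball} and uses two known results. The first is Lewis's theorem \cite{Lewis}: if $\Lambda\in\R^{N\times d}$ has rank $d$, then for some $G\in\mathrm{GL}_d(\R)$ the rows of $\Lambda G^{-1}$ have the form $c_ju_j$, where
\begin{equation}\label{eq:lewis}
c_j\ge0,\qquad|u_j|=1,\qquad\sum_j c_j\,u_ju_j^{\mathsf T}=I_d .
\end{equation}
The second is Ball's form of the Brascamp--Lieb inequality \cite{Ball}: under \eqref{eq:lewis}, every integrable $f\colon\R\to[0,\infty)$ with $\int f=1$ satisfies
\[
\int_{\R^d}\prod_{j:\,c_j>0}f(u_j\cdot y)^{c_j}\,dy\le1 .
\]

\begin{theorem}\label{thm:codim}
Let $1\le k<n$, and let $r=n-k$ be the codimension. Then
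\begin{equation}\label{eq:codim}
\Big(\frac{n+1}{8r}\Big)^{r/2}\le\rho(k,n)\le\Big(\frac{n+1}{r}\Big)^{r/2}\le e^{(k+1)/2}.
\end{equation}
If $k\ge4$, then
\[
\frac{r}{80}\log\frac{n+1}{r}\le\log\rho(k,n)\le\frac r2\log\frac{n+1}{r}.
\]
\end{theorem}

\begin{proof}
We write $d=k+1$ and $N=n+1=d+r$. Take a $(d,N)$-pair, and change coordinates so that \eqref{eq:lewis} holds. The Brascamp--Lieb inequality for the exponential density gives $V(\Lambda)\le1$. For a set $I$ of $d$ indices, put $c_I=\prod_{j\in I}c_j$, and let $U_I$ be the matrix with rows $u_j$, $j\in I$. The Cauchy--Binet formula applied to \eqref{eq:lewis} gives $\sum_I c_I(\det U_I)^2=1$. Applying it to $W\Lambda=I_d$ and using the Cauchy--Schwarz inequality, we get
\[
1=\sum_I c_I\det U_I\det W_I\le T(W)\sum_I c_I|\det U_I|\le T(W)\Big(\sum_I c_I\Big)^{1/2}.
\]
Taking the trace in \eqref{eq:lewis} shows that $\sum_j c_j=d$. By Maclaurin's inequality,
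\[
\sum_I c_I\le\binom Nd\Big(\frac dN\Big)^d\le\Big(\frac Nr\Big)^r ,
\]
where the last step holds because $\binom Nd(d/N)^d(r/N)^r\le1$. Since $(N/r)^r=(1+d/r)^r\le e^d$, all the upper bounds follow.

The lower bound in \eqref{eq:codim} is trivial if $N\le8r$. Otherwise let $m=\lfloor N/(2r)\rfloor\ge4$. Theorem~\ref{thm:main} gives $R(2m-1,2m)=\gamma_m$. We apply Lemma~\ref{lem:matrix} to $r$ blocks of this size and $N-2mr$ blocks of size $(1,1)$, and obtain $R(d,N)\ge\gamma_m^r$. The standard estimate $\binom{2j}{j}4^{-j}\ge1/(2\sqrt j)$ for $j\ge1$ yields
\[
\gamma_m^2\ge\frac{m^2}{4(m-1)}\ge\frac{m+1}4\ge\frac N{8r}.
\]
This proves \eqref{eq:codim}.

Finally, let $k\ge4$. If $N\ge64r$, then \eqref{eq:codim} gives $\log\rho(k,n)\ge\frac r4\log\frac Nr$. If $N<64r$, put $t=\min\{r,\lfloor d/5\rfloor\}$. We combine $t$ blocks of size $(5,6)$ with $d-5t$ blocks of size $(1,1)$ and use the monotonicity in $N$. This gives $R(d,N)\ge(9/8)^t$. As $d\ge5$, we have
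\[
r\log\frac Nr\le\min\{r\log64,\ d\}\le9t .
\]
The claim follows because $\frac19\log\frac98>\frac1{80}$.
\end{proof}

\section{Sections of Small Dimension}\label{sec:small}

Theorem~\ref{thm:codim} shows that $\rho(k,n)>1$ whenever $4\le k<n$. At the other end, $\rho(1,n)=1$, since the diameter of a simplex is the length of an edge. We include a proof for planar sections to complete the picture. The case $n=3$ is classical \cite{Eggleston}, and we make no claim of priority for the general statement.

\begin{prop}\label{prop:planar}
For every $n\ge3$ we have $\rho(2,n)=1$.
\end{prop}

\begin{proof}
Take a $(3,N)$-pair in which $W$ has columns $(1,w_j)$, and assume that the polygon $P$ in \eqref{eq:cone} is nonempty. Write the rows of $\Lambda$ as $(h_j,g_j)$ with $g_j\in\R^2$. The relation $W\Lambda=I_3$ implies
\[
\sum_j h_j=1,\qquad\sum_j g_j=0,\qquad\sum_j w_jg_j^{\mathsf T}=I_2 .
\]
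Number the nonzero $g_j$ counterclockwise. Let $Q$ be the convex polygon whose edges have outer normals $-g_j$ and lengths $|g_j|$, where edges with the same normal are joined. Then
\begin{equation}\label{eq:area}
2\vol_2(Q)=\sum_{j<l}\det(g_j,g_l),
\end{equation}
and this remains true after any cyclic shift of the indices. On $P$ we have $-g_j\cdot w\le h_j$, so the mixed area of $P$ and $Q$ is at most $\frac12\sum_j h_j=\frac12$. Minkowski's inequality \cite[Section 7.2]{Schneider} says that the square of the mixed area is at least $\vol_2(P)\vol_2(Q)$. Hence
\[
V(\Lambda)=2\vol_2(P)\le\frac1{2\vol_2(Q)} .
\]

Put $t_j=|g_j|/\sum_l|g_l|$, and let $\Lambda'$ have the rows $(t_j,g_j)$. Then $W\Lambda'$ is triangular with determinant $1$. The nonzero rows of $\Lambda'$ lie in counterclockwise order on a circular cone, so all maximal minors of $\Lambda'$ are nonnegative. We expand these minors along the first column and add them. The coefficient of $t_i$ is the sum of $\det(g_j,g_l)$ over all pairs $j,l\ne i$ such that $j$ precedes $l$ in the cyclic order starting at $i$. By \eqref{eq:area} and $\sum_j g_j=0$, this coefficient is $2\vol_2(Q)$. So the maximal minors of $\Lambda'$ add up to $2\vol_2(Q)$. The Cauchy--Binet formula gives $1\le2\vol_2(Q)\,T(W)$, and therefore $V(\Lambda)\le T(W)$.
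\end{proof}

\begin{cor}
Let $1\le k<n$. If $k\le2$ or $(k,n)=(3,4)$, then no $k$-dimensional section of an $n$-simplex has larger volume than the largest $k$-face. If $k\ge4$, then some $n$-simplex has a $k$-dimensional section that is larger than all of its $k$-faces.
\end{cor}

This leaves three-dimensional sections of $n$-simplices with $n\ge5$. Theorem~\ref{thm:codim} bounds $\rho(3,n)$ independently of $n$, but we have not determined its value. We conjecture that $\rho(3,n)=1$ for all $n\ge 4$.

\end{document}
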